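# Beyond oscillation stability: the big Ramsey degrees of Urysohn spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauer proved that every bounded uncountable Urysohn space is oscillation stable. We extend this theorem from points to tuples of any length: all these spaces have compact big Ramsey degrees. The only other Urysohn spaces with this property are those with finitely many distances. We then determine the degrees exactly for the Urysohn sphere and for every finite distance set.

## 1. Introduction

A separable complete metric space $\mathbb U$ with distance set $R\ne\{0\}$ is a *Urysohn space* if it embeds every finite metric space with distances in $R$, and every isometry between finite subsets extends to an isometry of $\mathbb U$ onto itself. The case $R=[0,1]$ is the *Urysohn sphere*.

Let $E$ be the monoid of isometric embeddings $\mathbb U\to\mathbb U$. Throughout, $X$ is either $\mathbb U^k$ with the maximum metric, or its subspace $\mathrm{Emb}(A,\mathbb U)$ of isometric embeddings of a $k$-point set $A\subseteq\mathbb U$.

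Following [6], a *colouring* is a 1-Lipschitz map into a compact metric space. A colouring $\chi:X\to K$ is

- *persistent* if $\chi(fX)$ is dense in $K$ for every $f\in E$;
- *universal* if for every colouring $\psi:X\to Y$, every $f\in E$ and every $\varepsilon>0$, there are $h\in E$ and a 1-Lipschitz $\varphi:K\to Y$ with $d(\psi,\varphi\chi)\le\varepsilon$ on $fhX$.

A *big Ramsey colouring* is one that is both persistent and universal. Its target $K$ is unique up to isometry and is the *compact big Ramsey degree* of $X$.

For finite $R$, the classical *big Ramsey degree* $T(A)$ is the least $t$ such that every finite colouring of $X=\mathrm{Emb}(A,\mathbb U)$ takes at most $t$ values on some $fX$.

### Previous results

- The Urysohn sphere is oscillation stable (Nguyen Van Thé and Sauer [4], building on work of Lopez-Abad and Nguyen Van Thé). Sauer extended this to all bounded uncountable Urysohn spaces [1] and proved indivisibility for finite $R$ [3]. These results say that the degree for $k=1$ is a single point.
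- Bice, de Rancourt, Hubička and Konečný announced that big Ramsey colourings exist for the sphere, for all $k$ [6]. They left the description of the degrees open for $k>1$. Their proof for $k=1$ appears in [7].
- For finite $R$, Balko, Chodounský, Hubička, Konečný, Nešetřil and Vena showed that $T(A)$ is finite [5]. Exact values were known for ultrametric spaces [8], for distance sets that forbid no triangle [9], and more generally for those giving free amalgamation classes [10].
- For countably infinite $R\subseteq\{0\}\cup[1,2]$, pairs have infinite degree (Hubička, Konečný, Todorcevic and Zucker [11]).

### New results

For closed $R$ and $a,b\in R$, put
$$a\oplus b=\max\{r\in R:r\le a+b\},\qquad a\ominus b=\min\{r\in R:r\ge|a-b|\}.$$
For finite $F\subseteq\mathbb U$, put $\lambda_F(x,y)=\max_{v\in F}d(x,v)\ominus d(y,v)$, with $\lambda_\emptyset=0$.

**Theorem A.** *For a Urysohn space $\mathbb U$, the following are equivalent.*

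1. *$\mathbb U$ is bounded and uncountable, or $R$ is finite.*
2. *Every $\mathbb U^k$ and every $\mathrm{Emb}(A,\mathbb U)$ has a big Ramsey colouring.*
3. *$\mathrm{Emb}(A,\mathbb U)$ has a universal colouring whenever $|A|\le2$.*

*If these hold, then for every finite $F\subseteq\mathbb U$, every colouring $\psi$ of $\mathbb U$ and every $\varepsilon>0$, some $f\in E$ fixes $F$ pointwise and satisfies*
$$d(\psi fx,\psi fy)\le\lambda_F(x,y)+\varepsilon\qquad(x,y\in\mathbb U).\tag{1}$$

The main theorem of [1] is the case $F=\emptyset$ of inequality (1), because bounded uniformly continuous real functions are uniform limits of bounded Lipschitz functions.

A *cell* on a set $I$ is a set of the form
$$\{g\in R^I:\ |g(a)-g(b)|\le\lambda(a,b),\ \ g(a)+g(b)\ge\mu(a,b)\ \text{ for all }a,b\in I\},$$
where $\lambda,\mu:I^2\to R$. For $x\in\mathbb U^k$, let $\mathrm{Kat}(x)\subseteq R^k$ be the cell given by $\lambda(i,j)=\mu(i,j)=d(x_i,x_j)$. Define $\mathrm{Kat}(A)$ likewise. A *chain* is a family linearly ordered by inclusion.

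**Theorem B.** *For the Urysohn sphere, the compact big Ramsey degree of $X$ is the space $K_X$ of all compact connected chains of cells in $[0,1]^k$ whose least member is $\{(c,\dots,c):\frac12\le c\le1\}$ and whose greatest member is $\mathrm{Kat}(x)$ for some $x\in X$. Both cells and chains carry the Hausdorff metric, starting from the maximum metric on $[0,1]^k$.*

A *cover* $O\lessdot O'$ is a proper inclusion of cells with no cell strictly between them. For finite $R$, call a cover of cells on $A$ *free* if $O'\setminus O$ has exactly two pointwise maximal elements $g,g'$, and there are $a,b\in A$ and $c\in R$ with
$$g(b)=g'(a)=c<g(a)=g'(b),\qquad c\oplus\max_{p\in O}\bigl(p(a)\ominus p(b)\bigr)=c.$$

**Theorem C.** *If $R$ is finite, then*
$$T(A)=\sum_{\mathcal C}2^{\mathrm{fr}(\mathcal C)},$$
*where $\mathcal C$ ranges over the maximal chains of cells contained in $\mathrm{Kat}(A)$, and $\mathrm{fr}(\mathcal C)$ is the number of free covers in $\mathcal C$.*

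For example, let $A$ be a pair at distance 1. For $R=\{0,1,2\}$ there are two chains with one free cover each, which gives the known value 4 for embeddings of an edge in the Rado graph. For $R=\{0,1,2,3,4\}$ there are six chains with one free cover each, so $T(A)=12$.

For the remaining distance sets covered by Theorem A, we prove that the degrees exist but do not compute them.

**Sources of ideas.** The use of the Carlson–Simpson theorem on a space of sequences comes from [12, 5, 6, 7]. Our pseudometric in Section 3 is a variant, for general $R$, of the one used for the sphere in [7]. Growing chains of compact sets appear in the treatment of $\ell_\infty$ in [6]. The diaries of Section 7 are modelled on those of [10]. The counting argument in Section 4 adapts an idea of [11].

## 2. Preliminaries

Except in the proof of $3\Rightarrow1$, we assume condition 1 of Theorem A. By separability, $R$ is then finite, or bounded with $0$ as a limit point. We use three known results.

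- **Sauer** ([2]; see [1, Fact 1.1 and Theorem 3.2]). Under this assumption $R$ is closed, $\oplus$ is associative, and $\mathbb U$ embeds every separable metric space with distances in $R$.
- **Carlson–Simpson** [13]. Call a surjection $\omega\to m$, where $m\le\omega$, *rigid* if its values first appear in increasing order. For finite $m$ and any finite Borel colouring of the rigid surjections $q:\omega\to m$, there is a rigid surjection $p:\omega\to\omega$ such that all $q\circ p$ have the same colour.
- **Compact semigroups** [14, Chapters 1–2]. Every nonempty compact Hausdorff topological semigroup $\mathcal S$ has an idempotent $\theta$ such that $\theta\mathcal S\theta$ is a group.

For $r\in R$, we have $a\ominus b\le r$ if and only if $a\le b\oplus r$ and $b\le a\oplus r$. Associativity therefore gives
$$a\ominus c\le(a\ominus b)\oplus(b\ominus c),\qquad (a\oplus c)\ominus(b\oplus c)\le a\ominus b.$$
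So $\ominus$ is a metric on $R$. It induces the usual compact topology, because $R$ is finite or accumulates at $0$. We write $\rho$ for the associated supremum metric on powers of $R$, and for the Hausdorff metrics derived from it.

An $R$-valued function $g$ on a subset of $\mathbb U$ is *Katětov* if $g(x)\ominus g(y)\le d(x,y)\le g(x)\oplus g(y)$ for all $x,y$. Universality and homogeneity give the *extension property*: every Katětov function on a finite set is the restriction of some $d(\cdot,v)$. In particular $\mathrm{Kat}(x)=\{d(x,v):v\in\mathbb U\}$, where functions are applied to tuples coordinatewise.

Fix a dense set $Q=\{u_0,u_1,\dots\}\subseteq\mathbb U$.

## 3. A Ramsey theorem for tuples

Let $Z$ be the set of sequences in $R^\omega$ that contain a zero. For $z,w\in Z$, put
$$t_n(z,w)=\max\bigl(\{z_m\ominus w_m:m<n\}\cup\{z_n\oplus w_n\}\bigr),\qquad \Delta(z,w)=\min_n t_n(z,w).$$
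If $z_N=0$, then $t_N(z,w)=\max_{m\le N}z_m\ominus w_m\le t_n(z,w)$ for all $n>N$. Hence the minimum is attained at some $n\le N$, and
$$\Delta(z,w)\le\max_{m\le N}z_m\ominus w_m.\tag{2}$$

For $n\le n'$ we have $t_n(z,y)\le t_n(z,w)\oplus t_{n'}(w,y)$. This is immediate when $n=n'$. When $n<n'$, use $y_n\le w_n\oplus(w_n\ominus y_n)$. Thus $\Delta$ is an $R$-valued pseudometric, and it is separable by (2). So there is a distance-preserving map $\iota:Z\to\mathbb U$.

The definition and (2) also give the following fact.

$(*)$ *Suppose $z_N=0$, and $z_n=g_n(x)$, $w_n=g_n(y)$ for $n\le N$, where the $g_n$ are Katětov. Then $\Delta(z,w)=d(x,y)$.*

A *code* is a sequence $(g_n)$ of Katětov functions on $\mathbb U$ that includes every $d(\cdot,u_i)$. The *trace* of $x\in\mathbb U^k$ under this code is
$$\tau(x)=\overline{\bigl\{\{g_0(x),\dots,g_n(x)\}:n\in\omega\bigr\}},$$
a compact family of compact subsets of $R^k$. The map $\tau$ is a colouring.

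The *pattern* of a sequence over a finite alphabet is the list of its letters in order of first appearance. Its *initial sets* are the sets of letters of its nonempty initial segments.

**Lemma 1.** *Let $s,t$ be sequences over a finite subset of $R^k$ whose families of initial sets are at Hausdorff distance at most $r$. Then there are infinite sequences $s',t'$, with the patterns of $s,t$ respectively, such that $\rho(s'_n,t'_n)\le r$ for all $n$.*

*Proof.* Let the patterns be $(\sigma_i)$ and $(\nu_j)$, and put $S_i=\{\sigma_0,\dots,\sigma_i\}$ and $T_j=\{\nu_0,\dots,\nu_j\}$. We build $s'$ and $t'$ together. Let $\sigma_i$ and $\nu_j$ be the first letters not yet used, and choose $j'$ with $\rho(S_i,T_{j'})\le r$.

If $j'\le j$, then $\sigma_i$ is within $r$ of a member of $T_j$. If $j'>j$, then $\nu_j$ is within $r$ of a member of $S_i$. In either case, append that pair of letters.

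Once one pattern is exhausted, each remaining letter of the other is within $r$ of one of its letters, so we can continue. When both are exhausted, repeat the last pair forever. ∎

For tuples, write $\lambda_F(x,y)=\max_i\lambda_F(x_i,y_i)$.

**Proposition 2.** *Fix a code, a finite $F\subseteq\mathbb U$, a colouring $\psi:X\to Y$ and $\varepsilon>0$. Some $f\in E$ fixes $F$ pointwise and satisfies*
$$d(\psi fx,\psi fy)\le\max\{\lambda_F(x,y),\rho(\tau x,\tau y)\}+\varepsilon\qquad(x,y\in X).$$

*Proof.* We may assume that $X=\mathbb U^k$. Indeed, replacing $\psi$ by its vector of distances to a fine finite net of $Y$ changes distances between values arbitrarily little. Each coordinate then extends to a bounded 1-Lipschitz function on $\mathbb U^k$.

*The embeddings.* Enumerate $F$ and put $a(x)=(d(x,v))_{v\in F}$. By $(*)$ and homogeneity, we may choose $\iota$ so that $\iota(a(v)^\frown0^\omega)=v$ for $v\in F$. For a rigid surjection $p:\omega\to\omega$ and $x\in Q$, put
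$$f_p(x)=\iota\bigl(a(x)^\frown(g_{p(n)}(x))_n\bigr).$$
By $(*)$, $f_p$ is isometric, so it extends to a member of $E$. Also by $(*)$, $d(v,f_px)=d(v,x)$ for $v\in F$ and $x\in Q$. By continuity, $f_p$ fixes $F$.

*The choice of $p$.* Call $s\in(R^k)^\omega$ *admissible* if each of its $k$ coordinate sequences contains a zero. For admissible $s$ and $b\in(R^k)^F$, put $\Psi(b,s)=\psi(\iota(b^\frown s))$, with $\iota$ applied to each coordinate sequence. By (2), $\Psi$ is 1-Lipschitz for $\rho$, and it is locally constant in $s$ when the letters are given the discrete topology.

Let $\eta=\varepsilon/6$. Choose a map $\pi:R\to R$ with finite range, $\pi(0)=0$ and $\pi(r)\ominus r\le\eta$ for all $r$. Put $\Sigma=\pi(R)^k$. The sequences in $\Sigma^\omega$ with a given pattern $\sigma$ of length $m$ are exactly the $\sigma\circ q$ with $q:\omega\to m$ rigid.

Partition $Y$ into finitely many sets of diameter at most $\eta$. Apply Carlson–Simpson successively, once for each $b\in\Sigma^F$ and each pattern of an admissible sequence. We obtain $p$ such that
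$$d\bigl(\Psi(b,s\circ p),\Psi(b,s'\circ p)\bigr)\le\eta\tag{3}$$
whenever $b\in\Sigma^F$ and $s,s'\in\Sigma^\omega$ are admissible with the same pattern.

*The estimate.* Let $x,y\in Q^k$, and put $s=(\pi g_n(x))_n$ and $t=(\pi g_n(y))_n$. Lemma 1 applies with $r=\rho(\tau x,\tau y)+2\eta$ and gives $s',t'$.

By the Lipschitz property and (3), $\psi f_px$ is within $2\eta$ of $\Psi(\pi a(x),s'\circ p)$, and $\psi f_py$ is within $2\eta$ of $\Psi(\pi a(y),t'\circ p)$. These two values of $\Psi$ are at distance at most $\max\{\lambda_F(x,y),\rho(\tau x,\tau y)\}+2\eta$. This proves the estimate on $Q^k$, and continuity extends it to $\mathbb U^k$. ∎

## 4. Proof of Theorem A

### Inequality (1)

Let $\eta=\varepsilon/3$. Choose $\max R=s_1>\dots>s_m=0$ in $R$ so that, for each $r\in R$, the least $s_i\ge r$ satisfies $s_i\ominus r\le\eta$. To do so, cover $R$ by finitely many short closed intervals and take the maximum of $R$ in each.

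Form a code by concatenating the blocks
$$\max(d(\cdot,u_n),s_1),\ \dots,\ \max(d(\cdot,u_n),s_m)\qquad(n=0,1,\dots).$$
Let $x\in Q$. By the time a value $r$ appears in $(g_n(x))_n$, every $s_i\ge r$ has appeared. So each initial set is within $\eta$ of some $\{s_1,\dots,s_i\}$. Conversely, the first value that is at most $s_i$ is $s_i$ itself, and at that moment the initial set is within $\eta$ of $\{s_1,\dots,s_i\}$.

Thus any two traces of points of $Q$ are within $2\eta$, and by continuity the same holds on $\mathbb U$. Proposition 2, applied with $\eta$, gives (1).

### The implication $1\Rightarrow2$

Call a colouring $\chi$ of $X$ *controlling* if, for every colouring $\psi$ and every $\varepsilon>0$, some $f\in E$ satisfies
$$d(\psi fx,\psi fy)\le d(\chi x,\chi y)+\varepsilon\qquad(x,y\in X).\tag{4}$$
By Proposition 2, the trace of any code is controlling. After restricting its target to the closure of its image, we can apply the next lemma.

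**Lemma 3.** *If $\chi:X\to K$ is controlling and has dense image, then $X$ has a big Ramsey colouring. If $\chi$ is also persistent, then $\chi$ itself is one.*

*Proof.* First we show that for each colouring $\psi:X\to Y$ there are $f_n\in E$ and a 1-Lipschitz $\varphi:K\to Y$ with $\psi f_n\to\varphi\chi$ uniformly. Take $f_n$ satisfying (4) with $\varepsilon=1/n$. Pass to a subsequence along which $\psi f_n$ converges pointwise on a countable set whose $\chi$-image is dense. By (4) and the compactness of $K$, the convergence is uniform on $X$. By (4) again, the limit factors through $\chi$ by a 1-Lipschitz map, which extends to $K$.

Let $\mathcal S$ be the set of 1-Lipschitz maps $\beta:K\to K$ such that $\beta\chi$ is a uniform limit of maps $\chi f$ with $f\in E$. It contains the identity, is closed under composition, and is compact by Arzelà–Ascoli. Choose an idempotent $\theta\in\mathcal S$ such that $\theta\mathcal S\theta$ is a group. Put $\chi^*=\theta\chi:X\to\theta K$. This colouring has dense image.

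Let $f\in E$ and let $\psi$ be a colouring. Applying the first paragraph to the pair $(\psi f,\chi f)$ gives
$$\psi ff_n\to\varphi\chi,\qquad \chi ff_n\to\beta\chi,\qquad\beta\in\mathcal S.$$
Choose $f_n'\in E$ with $\chi f_n'\to\theta\chi$, and put $h_n=f_nf_n'$ and $\gamma=\theta\beta\theta$. Then, uniformly,
$$\psi fh_n\to\varphi\chi^*,\qquad\chi^*fh_n\to\gamma\chi^*.$$
The map $\gamma$ permutes $\theta K$ and has a 1-Lipschitz inverse there. The second limit therefore shows that $\chi^*$ is persistent. The two limits together show that $\psi$ is uniformly close to $\varphi\gamma^{-1}\chi^*$ on $fh_nX$ for large $n$. So $\chi^*$ is universal.

If $\chi$ is persistent, every member of $\mathcal S$ is surjective, and so $\theta$ is the identity. ∎

The implication $2\Rightarrow3$ is trivial.

### The implication $3\Rightarrow1$

Suppose condition 1 fails. We find $A$ with $|A|\le2$ and $\delta>0$ such that, for every $N$, some colouring of $X=\mathrm{Emb}(A,\mathbb U)$ takes $N$ pairwise $\delta$-separated values on every $fX$. The target of a universal colouring would then contain arbitrarily large $\delta/2$-separated sets, contradicting compactness.

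*Suppose $R$ is unbounded.* Let $A$ be a point. Choose $r_i\in R$ increasing so fast that some 1-Lipschitz $\varphi:\mathbb R\to[0,N]$ equals $i\bmod N$ on each $[r_i-i,r_i+i]$. Colour $x$ by $\varphi(d(x,u_0))$.

A copy of $\mathbb U$ containing a point $v$ also contains a point at distance $r_i$ from $v$. If $i\ge d(v,u_0)$, that point has colour $i\bmod N$. So $\delta=1$ works.

*Suppose $R$ is bounded and infinite, and $\mathbb U=\{u_0,u_1,\dots\}$ is countable.* By Baire's theorem $\mathbb U$ has an isolated point, so $\delta=\inf(R\setminus\{0\})>0$. Hence some interval $[t,2t]$ with $t>0$ contains distinct elements $r_0,r_1,\dots$ of $R$. Let $A$ be a pair at distance $r_0$.

Write $x\sim_ny$ if
$$d(x,u_i)=r_l\iff d(y,u_i)=r_l\qquad\text{for all }i,l<n.$$
These equivalence relations have finitely many classes and become finer as $n$ grows. Choose $n_0<n_1<\cdots$ so that $n_{j+1}$ exceeds the number of classes of $\sim_{n_j}$. Let $s(x,y)$ be the least $j$ with $x\not\sim_{n_{j+1}}y$, or $0$ if there is none.

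Consider a copy of $\mathbb U$ and a point $u_i$ in it. By the extension property, the copy contains points $x_l$, for $l\in\omega$, with $d(x_l,u_i)=r_l$ and all mutual distances $r_0$. Let $n_j>i$. Two of the points $x_l$ with $l<n_{j+1}$ are $\sim_{n_j}$-equivalent, but no two are $\sim_{n_{j+1}}$-equivalent. So $s$ takes every sufficiently large value on the copies of $A$ in this copy of $\mathbb U$. The colouring $\delta\cdot(s\bmod N)$ is as required. ∎

## 5. Cells

For $S\subseteq R^I$, put
$$\lambda_S(a,b)=\sup_{g\in S}g(a)\ominus g(b),\qquad\mu_S(a,b)=\inf_{g\in S}g(a)\oplus g(b),$$
with $\sup\emptyset=0$ and $\inf\emptyset=\max R$. The cell $[S]$ defined by $\lambda_S,\mu_S$ is the least cell containing $S$, and $\lambda_{[S]}=\lambda_S$, $\mu_{[S]}=\mu_S$. The least cell $[\emptyset]$ consists of the constants $c$ with $c\oplus c=\max R$.

The function $\lambda_S$ satisfies the triangle inequality for $\oplus$, and
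$$\mu_S(a,b)\le\mu_S(a',b')\oplus\lambda_S(a,a')\oplus\lambda_S(b,b').\tag{5}$$

**Lemma 4.** *Let $x:J\to I$, with $J$ finite and nonempty. Then $[S]\circ x=[S\circ x]$. For $g\in[S\circ x]$, the pointwise largest $\hat g\in[S]$ with $\hat g\circ x=g$ is*
$$\hat g(a)=\min_{j\in J}\ g(j)\oplus\lambda_S(x(j),a).$$

*Proof.* The inclusion $\subseteq$ is immediate and holds for infinite $J$ too. The function $\hat g$ satisfies the $\lambda_S$-constraints by the triangle inequality, and the $\mu_S$-constraints by (5). The $\lambda$-constraints on $g$ give $\hat g\circ x=g$. The $\lambda$-constraints on any other extension bound it above by $\hat g$. ∎

For finite $F\subseteq\mathbb U$, let $\lambda_F,\mu_F$ be the functions associated with $\{d(\cdot,v):v\in F\}$. This agrees with our earlier use of $\lambda_F$. Put
$$G_n=[\{d(\cdot,u_i):i<n\}]\subseteq R^{\mathbb U}.$$
The members of $G_n$ are Katětov. They are 1-Lipschitz for the totally bounded pseudometric $\lambda_{G_n}$, so $G_n$ is totally bounded for $\rho$. In particular $G_n$ is finite when $R$ is finite. For each tuple $x$, the cells $G_n\circ x$ increase and converge to $\mathrm{Kat}(x)$.

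Call $f\in E$ *$(F,n,\varepsilon)$-faithful* if, for all $y,z\in\mathbb U$,
$$|\lambda_{G_n}(fy,fz)-\lambda_F(y,z)|\le\varepsilon,\qquad|\mu_{G_n}(fy,fz)-\mu_F(y,z)|\le\varepsilon.$$
This property passes from $f$ to $fh$ whenever $h\in E$ fixes $F$ pointwise. The lower bounds in Theorems B and C both rest on the next lemma.

**Lemma 5.** *Let $f\in E$, let $F$ be finite and let $\varepsilon>0$. For every sufficiently large $n$, there is $h\in E$ fixing $F$ pointwise such that $fh$ is $(F,n,\varepsilon)$-faithful. If $R$ is finite, we may take $\varepsilon=0$.*

*Proof.* Put $\eta=\varepsilon/2$. Take $n$ so large that each point of $f(F)$ is within $\eta$ of some $u_i$ with $i<n$. Apply (1) to the colouring $y\mapsto(d(fy,u_i))_{i<n}\in(R^n,\rho)$. We get $h$ fixing $F$ such that $f'=fh$ satisfies
$$\lambda_{G_n}(f'y,f'z)\le\lambda_F(y,z)+\eta.\tag{6}$$
Since $d(f'y,fv)=d(y,v)$ for $v\in F$, the choice of $n$ gives
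$$\lambda_{G_n}(f'y,f'z)\ge\lambda_F(y,z)-2\eta,\qquad\mu_{G_n}(f'y,f'z)\le\mu_F(y,z)+2\eta.$$

For $v\in F$ we have $|d(y,v)-d(z,v)|\le d(y,z)\le\mu_F(y,z)\le d(y,v)+d(z,v)$. So the extension property gives a point $z'$ with the same distances to $F$ as $z$ and with $d(y,z')=\mu_F(y,z)$. Applying (6) to $z,z'$, we obtain for every $i<n$
$$\mu_F(y,z)\le d(f'y,u_i)\oplus d(f'z',u_i)\le\bigl(d(f'y,u_i)\oplus d(f'z,u_i)\bigr)+\eta.$$
This is the remaining inequality. For finite $R$, take $\varepsilon$ smaller than every gap of $R$. ∎

## 6. Proof of Theorem B

Here $R=[0,1]$, so $a\ominus b=|a-b|$ and $a\oplus b=\min(1,a+b)$.

**Lemma 6.** *Let $S,T\subseteq[0,1]^k$. If $|\lambda_S-\lambda_T|\le2\delta$ and $|\mu_S-\mu_T|\le2\delta$, then $\rho([S],[T])\le\delta$. In particular, $S\mapsto[S]$ is 1-Lipschitz on nonempty compact sets.*

*Proof.* Given $g\in[S]$, put
$$g'(i)=\min\Bigl(1,\ \delta+\min_j\bigl(g(j)+\lambda_T(j,i)\bigr)\Bigr).$$
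Taking $j=i$ gives $g'\le g+\delta$. The inequalities $g(i)\le g(j)+\lambda_T(j,i)+2\delta$ give $g'\ge g-\delta$. The function $g'$ satisfies the $\lambda_T$-constraints by the triangle inequality.

The $\mu_T$-constraint at $(i,j)$ is trivial if $g'(i)=1$ or $g'(j)=1$. Otherwise, for some $a,b$,
$$g'(i)+g'(j)\ge\mu_S(a,b)+2\delta+\lambda_T(a,i)+\lambda_T(b,j)\ge\mu_T(i,j)$$
by (5). Thus $g'\in[T]$. The other direction is symmetric. ∎

It follows that the cells form a closed subset of the space of compact subsets of $[0,1]^k$. The family $\{\mathrm{Kat}(x):x\in X\}$ is also compact, since $\lambda_{\mathrm{Kat}(x)}$ and $\mu_{\mathrm{Kat}(x)}$ both equal the distance matrix of $x$. Hausdorff limits of compact connected chains are compact connected chains, and their least and greatest members converge. Hence $K_X$ is compact.

Interpolate between the $G_n$ by setting
$$G_{n+s}=\bigl[\{d(\cdot,u_i):i<n\}\cup\{\max(d(\cdot,u_n),1-s)\}\bigr]\qquad(0\le s\le1).$$
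This agrees with the earlier definition at integers, because every cell contains the constant 1. The cells $G_t$ increase with $t$, because cells are closed under taking the maximum with a constant. By Lemma 6, $t\mapsto G_t\circ x$ is 1-Lipschitz. Therefore
$$\chi(x)=\{G_t\circ x:t\ge0\}\cup\{\mathrm{Kat}(x)\}$$
belongs to $K_X$. The map $\chi$ is 1-Lipschitz, since all members of each $G_t$ are. By Lemma 3, it suffices to prove that $\chi$ is controlling and persistent.

**$\chi$ is controlling.** Let $\eta=1/N$. Form a code by listing finite $\eta$-nets of $G_0,G_\eta,G_{2\eta},\dots$ in turn, including $d(\cdot,u_n)$ in the net of $G_{n+1}$.

The first net consists of constants, so it contributes to $\tau(x)$ a family $\mathcal B$ that does not depend on $x$. Each later initial set contains an $\eta$-net of some $G_{i\eta}\circ x$ and is contained in $G_{(i+1)\eta}\circ x$. It is therefore within $\eta$ of $G_{i\eta}\circ x$, and every $i$ occurs in this way. Hence $\rho(\tau x,\mathcal B\cup\chi x)\le2\eta$, and so
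$$\rho(\tau x,\tau y)\le\rho(\chi x,\chi y)+4\eta.$$
Since $N$ is arbitrary, Proposition 2 gives (4).

**$\chi$ is persistent.** Let $f\in E$ and $\varepsilon>0$, and let $\mathcal C\in K_X$ have greatest member $\mathrm{Kat}(x)$. By connectedness, a finite sequence in $\mathcal C$ with steps of size at most $\varepsilon$ joins its least and greatest members. Taking running maxima gives
$$[\emptyset]=O_0\subseteq\dots\subseteq O_m=\mathrm{Kat}(x),\qquad O_j\in\mathcal C,\qquad\rho(O_j,O_{j+1})\le\varepsilon.$$
By the extension property, choose finite sets $F_1\subseteq\dots\subseteq F_m$ such that $\{d(x,v):v\in F_j\}$ is an $\varepsilon$-net of $O_j$.

By Lemma 5, choose successively $n_1<\dots<n_m$ and $h_j\in E$ fixing $F_j$ so that $fh_1\cdots h_j$ is $(F_j,n_j,\varepsilon)$-faithful. Then $f'=fh_1\cdots h_m$ has all $m$ of these properties. Put $n_0=0$ and $P_j=G_{n_j}\circ f'x$, and put $P_{m+1}=O_{m+1}=\mathrm{Kat}(x)$. Lemma 6 gives $\rho(P_j,O_j)\le2\varepsilon$ for all $j$.

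Each member of $\chi(f'x)$ lies between some $P_j$ and $P_{j+1}$, so it is within $3\varepsilon$ of $O_j$. Each member of $\mathcal C$ is within $\varepsilon$ of some $O_j$, so it is within $3\varepsilon$ of $P_j$. Thus $\rho(\chi(f'x),\mathcal C)\le3\varepsilon$, and $f'x\in fX$. ∎

## 7. Proof of Theorem C

Now $R$ is finite. For $c\in R$, let $e(c)$ be the largest $e\in R$ with $c\oplus e=c$. By associativity, $e(c)\oplus e(c)=e(c)$.

### The structure of covers

Let $H\lessdot H'$ be a cover of finite cells on a set $I$, with associated functions $\lambda,\mu$ and $\lambda',\mu'$. Let $M$ be the set of pointwise maximal elements of $H'\setminus H$.

A pair $\{a,b\}$, possibly with $a=b$, is *$\lambda$-active* if $\lambda'(a,b)>\lambda(a,b)$, and *$\mu$-active* if $\mu'(a,b)<\mu(a,b)$. It is *active* if either holds. Every $g\in H'\setminus H$ satisfies $[H\cup\{g\}]=H'$, so
$$\lambda'(a,b)=\max\{\lambda(a,b),g(a)\ominus g(b)\},\qquad\mu'(a,b)=\min\{\mu(a,b),g(a)\oplus g(b)\}.\tag{7}$$
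Thus all members of $H'\setminus H$ violate the same constraints of $H$.

**Lemma 7.** *Let $J\subseteq I$ be finite and nonempty. If $J$ contains no active pair, then $H|_J=H'|_J$. Otherwise $H|_J\lessdot H'|_J$, and restriction is a bijection from $M$ onto the set $M_J$ of maximal elements of $H'|_J\setminus H|_J$.*

*Proof.* The first assertion follows from Lemma 4. Suppose $J$ contains an active pair. By (7), a function $g\in H'$ lies in $H$ if and only if $g|_J\in H|_J$. So every element of $H'|_J\setminus H|_J$, together with $H|_J$, generates $H'|_J$, and we have a cover.

Let $g\in M$, and let $p\in H'|_J\setminus H|_J$ satisfy $p\ge g|_J$. The largest extension $\hat p\in H'$ dominates $g$ and is not in $H$, so $\hat p=g$. Hence $g|_J\in M_J$, and $g$ is the largest extension of $g|_J$. This gives injectivity. For surjectivity, extend an element of $M_J$ to a member of $H'\setminus H$ and take a member of $M$ above it. ∎

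**Lemma 8.** *If $|M|\ge2$, then one of the following holds.*

- *Type $\lambda$. Here $\mu'=\mu$ and $M=\{g,g'\}$. With $c=\min g$ and $c'=\min g'$, every active pair can be labelled $(a,b)$ so that $g=c\oplus\lambda'(b,\cdot)$ and $g'=c'\oplus\lambda'(a,\cdot)$. If $c=c'$, we define $e=e(c)$.*
- *Type $\mu$. Here $\lambda'=\lambda$, and $\mu'(a,b)$ has the same value $c$ on all active pairs. We define $e=e(c)$. Every active pair has $\lambda(a,b)>e$.*

*Whenever $e$ is defined:*

(i) *every $g\in M$ satisfies $g\oplus e=g$, and so is constant on the classes of the equivalence relation $\lambda'\le e$;*

(ii) *any two active pairs can be labelled $(a,b)$ and $(a_1,b_1)$ so that $\lambda'(a,a_1)\le e$ and $\lambda'(b,b_1)\le e$;*

(iii) *distinct members of $M$ differ at each point of each active pair.*

*Proof.* Call a function $r\oplus\lambda'(b,\cdot)$ a *cone at $b$*. Cones at the same point are comparable, so $M$ contains at most one of them. By Lemma 4, each $g\in H'$ is dominated by the cone $g(b)\oplus\lambda'(b,\cdot)\in H'$.

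If $\{b,b\}$ were active, this cone would lie outside $H$ for every $g\in M$. It would then equal $g$, forcing $|M|=1$. So $\mu'(b,b)=\mu(b,b)$ for all $b$. By (5) and $\lambda'\ge\lambda$, it follows that *no cone in $H'$ violates a $\mu$-constraint of $H$.*

Suppose some pair $\{a,b\}$ is $\lambda$-active. Let $g\in M$, say with $g(a)>g(b)\oplus\lambda(a,b)$. Its cone at $b$ violates the same constraint, so it equals $g$. Thus $M$ consists of one cone at $a$ and one at $b$, and $\mu'=\mu$ by (7). This argument applies to every active pair, so the cover has type $\lambda$.

If $c=c'$, then (i) is clear, and (iii) follows from $g(a)>c=g'(a)$ and $g'(b)>c=g(b)$. For (ii), note that $c=g(b_1)=c\oplus\lambda'(b,b_1)$, and similarly for $g'$ and $a_1$.

Now suppose $\lambda'=\lambda$. Fix an active pair $\{a,b\}$ and put $e=e(\mu'(a,b))$. By (7) and the proof of Lemma 7, every $g\in M$ satisfies
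$$g(a)\oplus g(b)=\mu'(a,b),\qquad g=\min\{g(a)\oplus\lambda(a,\cdot),\ g(b)\oplus\lambda(b,\cdot)\}.$$
Two such functions that agree at $a$, or at $b$, are comparable. This gives (iii). The function $g\oplus e$ lies in $H'$ and violates the same $\mu$-constraint as $g$, which gives (i).

If $\lambda(a,b)\le e$, the cone of $g$ at $a$ would agree with $g$ at both $a$ and $b$, and would therefore equal $g$. This would force $|M|=1$. Hence $\lambda(a,b)>e$.

Let $\{a_1,b_1\}$ be another active pair. The two values $g(a_1),g(b_1)$ cannot come from the same cone in the displayed minimum, since that cone would violate a $\mu$-constraint. So, after relabelling,
$$\mu'(a_1,b_1)=\mu'(a,b)\oplus\lambda(a,a_1)\oplus\lambda(b,b_1)\ge\mu'(a,b).$$
By symmetry, equality holds. This shows that $e$ is independent of the pair and proves (ii). ∎

We can now divide covers into three kinds.

- A cover is *forced* if $|M|=1$, or if it has type $\lambda$ with $c\ne c'$.
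- It is *oriented* if $e$ is defined and $\lambda(a,b)>e$ on active pairs.
- It is *free* if $e$ is defined and $\lambda(a,b)\le e$ on active pairs.

By (ii), the last two conditions do not depend on the active pair chosen. A free cover has type $\lambda$ with $c=c'$, so it is free in the sense of the introduction. Conversely, the conditions in the introduction make $\{a,b\}$ a $\lambda$-active pair, with $c=c'$ and $\lambda(a,b)\le e(c)$. So the two definitions agree.

By Lemma 7, restricting to a finite set that contains an active pair preserves the kind of a cover and the numbers $c,c',e$.

### Diaries

Consider a chain $[\emptyset]=H_0\lessdot H_1\lessdot\cdots$ of finite cells, with a *mark* $g_i$ chosen from the maximal elements of each $H_{i+1}\setminus H_i$. Then $H_i=[\{g_j:j<i\}]$.

If $e\oplus e=e$, the relation $r\ominus s\le e$ partitions $R$ into intervals. Assign to each point $a$ the sequence of intervals containing $g_0(a),\dots,g_{i-1}(a)$. Two points receive the same sequence exactly when $\lambda_{H_i}(a,b)\le e$. Otherwise, write $a\prec_eb$ if the sequence of $a$ is lexicographically smaller.

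The marked chain is a *diary* if it obeys two rules.

- At a forced cover, the mark is the member of $M$ with the least minimum.
- At an oriented cover, take an active pair with $a\prec_eb$, as determined by the earlier marks. The mark is the member of $M$ with the least value at $a$.

By (i)–(iii), the second rule selects a unique mark, independent of the pair. At a free cover, either of the two marks is allowed. So the formula in Theorem C counts the diaries on $A$ that end at $\mathrm{Kat}(A)$.

Refine $G_0\subseteq G_1\subseteq\cdots$ to a chain of covers, and mark it recursively to obtain a diary $(H_i,g_i)$ on $\mathbb U$. For $x\in X=\mathrm{Emb}(A,\mathbb U)$, let $\chi(x)$ be the marked chain $(H_i\circ x,\ g_i\circ x)$, after deleting the steps at which the cell does not change.

Then $\chi(x)$ is a diary on $A$ ending at $\mathrm{Kat}(A)$. Indeed, Lemma 7 shows that covers and their kinds are preserved. The relations $\prec_e$ are also preserved: the first mark that separates two points by more than $e$ makes their pair active, so that step is not deleted.

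It remains to prove that $T(A)$ equals the number of these diaries.

### The upper bound

We construct a code for which $\chi(x)$ determines the pattern of the code's values at $x$, and hence determines $\tau(x)$.

Put $m=|R|^k$, and let $\Phi$ be the cell on $R^m$ generated by the $m$ coordinate projections. For a finite list $V$ of functions on $\mathbb U$, let $V^+$ list the functions $\varphi(p_1,\dots,p_m)$ as follows. The tuple $(p_1,\dots,p_m)$ runs through $V^m$ in lexicographic order of positions. For each tuple, $\varphi$ runs through $\Phi$ in a fixed order.

The entries of $V^+$ lie in $[V]$. Since $V\circ x$ has at most $m$ distinct letters, Lemma 4 shows that the set of letters of $V^+\circ x$ is exactly $[V\circ x]$. Moreover, the pattern of $V\circ x$ determines that of $V^+\circ x$, because $m$-tuples of letters first occur in the lexicographic order induced by that pattern.

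Let $W_0$ list $H_0$, and put
$$V_i=W_i{}^\frown g_i,\qquad W_{i+1}=V_i{}^\frown V_i^+{}^\frown(\text{a list of }H_{i+1}).$$
The union of the $W_i$ is a code, and the set of entries of $W_i$ is $H_i$.

The list $W_0\circ x$ does not depend on $x$. A deleted step introduces no new letters. At any other step, all letters of $H_{i+1}\circ x$ appear by the end of $V_i^+\circ x$, in an order determined by the previous pattern and the mark $g_i\circ x$. So $\chi(x)$ determines the whole pattern.

Any finite colouring $\psi$ of $X$ is 1-Lipschitz if distinct colours are placed at distance $\min(R\setminus\{0\})$. Proposition 2, with $F=\emptyset$ and small $\varepsilon$, gives $f$ such that $\psi(fx)$ depends only on $\chi(x)$. Thus $T(A)$ is at most the number of diaries.

### The lower bound

Fix $f\in E$ and a diary $O_0\lessdot\dots\lessdot O_l=\mathrm{Kat}(A)$ with marks $\gamma_0,\dots,\gamma_{l-1}$. We show that it occurs as a value of $\chi$ on $fX$.

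By induction on $j\le l$, we find $f_j\in fE$, a finite set $F_j$, an integer $n_j$ and $x_j\in X$ such that:

(a) $f_j$ is $(F_j,n_j,0)$-faithful;

(b) $[\{d(x_j,v):v\in F_j\}]=O_j$;

(c) the first $j$ marked steps of $\chi(f_jx_j)$ are those of the given diary.

Conditions (a) and (b) imply $G_{n_j}\circ f_jx_j=O_j$. To start, take $f_0=f$, $F_0=\emptyset$, $n_0=0$ and any $x_0\in X$.

Suppose stage $j<l$ is complete, and write $x=x_j$. If $O_j\lessdot O_{j+1}$ is not free, choose any $v$ with $d(x,v)=\gamma_j$, and put $x'=x$.

If the cover is free, write its two possible marks as
$$\gamma_j=c\oplus\lambda_{O_{j+1}}(b,\cdot),\qquad\gamma'=c\oplus\lambda_{O_{j+1}}(a,\cdot).$$
Here $\lambda_{O_j}(a,b)\le e=e(c)<\lambda_{O_{j+1}}(a,b)$. Regard both marks as functions on $x(A)$, and let $v,v'$ realize their largest Katětov extensions to $x(A)\cup F_j$. For $w\in F_j$, condition (b) gives
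$$d(v,w)=\min_{z\in A}\gamma_j(z)\oplus d(x(z),w)=c\oplus d(x(b),w),$$
and likewise $d(v',w)=c\oplus d(x(a),w)$. These values are equal, because $d(x(a),w)\ominus d(x(b),w)\le e$ and $c\oplus e=c$.

So some isometry of $\mathbb U$ fixes $F_j$ and sends $v'$ to $v$. Let $x'$ be the image of $x$ under it. Then $x'$ has the same distances to $F_j$ as $x$, and $d(x',v)=\gamma'$.

In both cases, put $F_{j+1}=F_j\cup\{v\}$. Lemma 5 gives $n_{j+1}>n_j$ and $h$ fixing $F_{j+1}$ such that $f_{j+1}=f_jh$ is $(F_{j+1},n_{j+1},0)$-faithful. Put $y=f_{j+1}x$ and $y'=f_{j+1}x'$.

The tuples $x$, $hx$ and $hx'$ have the same distances to $F_j$. By (a), every function in $G_{n_j}$ therefore takes the same values on $f_jx$, $y$ and $y'$. So $\chi(y)$ and $\chi(y')$ both begin with the required $j$ marked steps. The faithfulness of $f_{j+1}$ gives
$$G_{n_{j+1}}\circ y=G_{n_{j+1}}\circ y'=O_{j+1}.$$
Hence the next cover in both diaries is $O_j\lessdot O_{j+1}$. If it is not free, the rules force its mark to be $\gamma_j$, and we take $x_{j+1}=x$.

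Suppose it is free. Since $\gamma_j(a)=\gamma'(b)$ and $\gamma_j(b)=\gamma'(a)$, faithfulness gives
$$\lambda_{G_{n_{j+1}}}(y(a),y'(b))\le e,\qquad\lambda_{G_{n_{j+1}}}(y(b),y'(a))\le e.$$
Consequently, using the marks of the diary on $\mathbb U$ up to $G_{n_{j+1}}$,
$$y(a)\prec_ey(b)\iff y'(b)\prec_ey'(a).$$
In both $\chi(y)$ and $\chi(y')$, the order between $a$ and $b$ is decided by the mark at $O_j\lessdot O_{j+1}$, because that is where $\lambda(a,b)$ first exceeds $e$. The two marks therefore differ, so one of them is $\gamma_j$. Choose $x_{j+1}\in\{x,x'\}$ accordingly. This completes the induction.

Thus $\chi$ takes every diary as a value on every $fX$, and $T(A)$ is at least the number of diaries. ∎
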